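\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of Super-Linear Support Growth\\ for the Amplitude-Constrained AWGN Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_A$ be the number of mass points of the optimal input to the additive white Gaussian noise (AWGN) channel with amplitude constraint $A$. Wang proved that $K_A/A\to\infty$. We give a short, self-contained proof. An entropy comparison shows that the optimal input and the uniform input have nearly the same output in $L^1$. This remains true when the noise is replaced by an arbitrarily narrow band-limited density, which is impossible with $O(A)$ mass points. The proof needs no KKT conditions, no pointwise estimates of the optimal output, and no moment matrices.
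\end{abstract}

\section{Introduction}

Consider the channel
\begin{equation}
Y=X+Z,\qquad Z\sim\mathcal N(0,1),
\end{equation}
where $X$ is independent of $Z$ and takes values in $[-A,A]$. Smith~\cite{smith} showed that the capacity
\begin{equation}
C(A)=\sup_{P_X:\,|X|\le A} I(X;Y)
\end{equation}
is attained by exactly one input distribution $\mu_A^\star$, and that $K_A:=|\operatorname{supp}(\mu_A^\star)|$ is finite. Since the noise has unit width, one might expect a number of points proportional to $A$ to suffice. The purpose of this paper is to explain, as briefly as possible, why it does not.

\vspace{1em}
\noindent
\textbf{Related Work:}
Dytso, Yagli, Poor and Shamai~\cite{dytso} bounded $K_A$ between orders $A$ and $A^2$, and conjectured linear growth. Wang~\cite{wang} refuted the conjecture in two steps: the optimal output is nearly uniform, and a Gaussian mixture with $O(A)$ components is not. Both steps use the $\chi^2$ divergence after wrapping the line onto a circle. The first rests on Zhang's analysis~\cite{zhang} of the optimal output in the bulk and at the boundary. The second adapts the moment matrix method of Ma, Wu and Yang~\cite{ma}.

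The simplest complete proof we know of is due to Wang, Barletta and Dytso~\cite{wbd}, and gives $K_A=\Omega(A\sqrt{\log A})$. It keeps the wrapping and the moment matrices. In place of Zhang's results, it bounds a relative entropy through the capacity estimates of Shannon and McKellips~\cite{mckellips}. It then passes to $\chi^2$ by reverse divergence inequalities. These require a pointwise bound on the optimal output, which is derived from the Karush--Kuhn--Tucker (KKT) conditions. Barletta and Dytso~\cite{bd} treat nearly optimal inputs.

Much sharper results are now available through much longer arguments. Firdaus, Barletta and Dytso~\cite{fbd} proved $K_A=\Omega(A^{4/3})$, and Li~\cite{li} and Fan, Zou, Gao and Wang~\cite{fan} determined $\lim K_A/A^{4/3}$. Test functions built from band-limited kernels are used in \cite[Lemma~6]{fbd} to bound individual masses and in \cite[Lemma~3.1]{fan} to bound individual gaps. Both applications depend on local estimates of the output obtained from the KKT conditions.

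\vspace{1em}
\noindent
\textbf{Our Contributions:}
We give a simpler proof of the main theorem of~\cite{wang}.

\begin{theorem}
\label{thm:main}
The support size of $\mu_A^\star$ satisfies
\begin{equation}
\lim_{A\to\infty}\frac{K_A}{A}=\infty .
\end{equation}
\end{theorem}

We keep the two-step plan of~\cite{wang}, but carry out both steps in $L^1(\mathbb R)$. The first step then follows from Pinsker's inequality, and uses only that $\mu_A^\star$ does at least as well as the uniform input. The second reduces to measuring a union of $K_A$ short intervals.

The individual devices are classical. Comparing the output with a flat-topped density is the idea behind McKellips' bound~\cite{mckellips}. Dividing a band-limited kernel by the noise in the Fourier domain goes back to Wiener's Tauberian theorem~\cite{wiener} and is standard in statistical deconvolution~\cite{stefanski}. Nguyen~\cite{nguyen} used it to compare mixing distributions through the total variation distance of their mixtures. Our contribution is the observation that these two devices alone prove Theorem~\ref{thm:main}.

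\vspace{1em}
\noindent
\textbf{Organization:}
Section~\ref{sec:notation} lists the textbook facts we use. Sections~\ref{sec:flat} and~\ref{sec:approx} state the two steps, Section~\ref{sec:main} combines them, and Section~\ref{sec:conclusion} concludes. The appendix proves both steps in full.

\section{Preliminaries and Notation}
\label{sec:notation}

Logarithms are natural, $t_+=\max(t,0)$, and $\|\cdot\|_1$ is the norm of $L^1(\mathbb R)$. We write $\phi$ for the standard Gaussian density and $u_A$ for the uniform density on $[-A,A]$. An input distribution $\mu$ produces the output density $f_\mu=\phi*\mu$. In particular, we set
\[
f_A^\star=\phi*\mu_A^\star,\qquad f_{\mathrm{unif},A}=\phi*u_A .
\]

Let $h$ denote differential entropy and $D$ relative entropy. For $X\sim\mu$ on $[-A,A]$, the density $f_\mu$ is bounded and has finite variance, so $h(f_\mu)$ is finite. Since $I(X;Y)=h(f_\mu)-h(\phi)$, the input $\mu_A^\star$ maximizes $h(f_\mu)$.

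We use Pinsker's inequality $\|p-q\|_1\le\sqrt{2D(p\|q)}$ for probability densities, and the bound $\|g*v\|_1\le\|g\|_1\|v\|_1$ for integrable functions.

The Fourier transform is $\hat g(\omega)=\int g(x)e^{i\omega x}\,dx$, so that $\hat\phi(\omega)=e^{-\omega^2/2}$. \emph{Every compactly supported $C^2$ function $G$ is the Fourier transform of an integrable function.} Indeed, if $g(x)=\frac1{2\pi}\int G(\omega)e^{-i\omega x}\,d\omega$, two integrations by parts give
\begin{equation}
\label{eq:decay}
|g(x)|\le\frac{\|G-G''\|_1}{2\pi(1+x^2)},
\end{equation}
and $\hat g=G$ by Fourier inversion.

\section{Convergence of the Optimal Output in $L^1$}
\label{sec:flat}

The first step says that the optimal and uniform inputs become indistinguishable at the output.

\begin{theorem}
\label{thm:flat}
For every $A>0$,
\begin{equation}
\|f_A^\star-f_{\mathrm{unif},A}\|_1\le 4A^{-1/4}.
\end{equation}
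\end{theorem}

Both outputs have entropy at least $\log(2A)$, and neither extends far beyond $[-A,A]$. This forces both to be close to the same flat-topped density.

\section{An $L^1$ Limit for Finite Gaussian Mixtures}
\label{sec:approx}

The second step says that imitating the uniform input takes many mass points.

\begin{theorem}
\label{thm:approx}
For every $\delta>0$ there is a finite constant $M_\delta$, depending only on $\delta$, such that for all $A>0$ and all distributions $\mu$ supported on $K$ points,
\begin{equation}
\frac{\delta K}{A}\ \ge\ \frac12-M_\delta\,\|f_\mu-f_{\mathrm{unif},A}\|_1 .
\end{equation}
\end{theorem}

Here $M_\delta$ is the $L^1$ norm of a signed filter that turns the Gaussian noise into noise of width $\delta$. After filtering, at least half of the mass of $f_\mu$ lies within distance $\delta$ of the $K$ points. The filtered $f_{\mathrm{unif},A}$ puts mass at most $\delta K/A$ there.

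\section{Proof of the Main Result}
\label{sec:main}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:approx} to $\mu_A^\star$ and insert Theorem~\ref{thm:flat}. For all $A,\delta>0$,
\begin{equation}
\label{eq:final}
\frac{\delta K_A}{A}\ \ge\ \frac12-4M_\delta A^{-1/4}.
\end{equation}
With $\delta$ fixed, this gives $\liminf_{A\to\infty}K_A/A\ge 1/(2\delta)$. Now let $\delta\downarrow0$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

Super-linear growth has two causes: the optimal input is no worse than the uniform one, and the Fourier transform of the noise has no zeros. Two remarks at the end of the appendix show that the same proof recovers the order $A\sqrt{\log A}$ of~\cite{wbd} and covers nearly optimal inputs and non-Gaussian noise. It does not reach the true order $A^{4/3}$. Finer use of optimality is needed for that, since $O(A\sqrt{\log A})$ points already come within $A^{-\beta}$ of capacity for each fixed $\beta\ge1$~\cite{bd}.

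\appendix

\subsection{Proof of Theorem~\ref{thm:flat}}

\begin{IEEEproof}
Let $U\sim u_A$ be independent of $Z$. By optimality, and because conditioning reduces entropy,
\[
h(f_A^\star)\ge h(f_{\mathrm{unif},A})\ge h(U+Z\mid Z)=\log(2A).
\]
Let $f$ be either of these two densities, and let $Y=X+Z$ be the corresponding output. Compare $f$ with the probability density
\[
q(y)=\frac{\exp\bigl(-(|y|-A)_+/\sqrt A\bigr)}{2A+2\sqrt A}.
\]
Since $(|Y|-A)_+\le|Z|$ and $\mathbb E|Z|\le1$,
\begin{align}
D(f\|q)&=-h(f)+\log(2A+2\sqrt A)+\frac{\mathbb E(|Y|-A)_+}{\sqrt A}\notag\\
&\le\log\Bigl(1+\frac1{\sqrt A}\Bigr)+\frac{\mathbb E|Z|}{\sqrt A}\ \le\ \frac2{\sqrt A}.
\label{eq:kl}
\end{align}
By Pinsker's inequality, each of the two densities is within $2A^{-1/4}$ of $q$ in $L^1$. The triangle inequality finishes the proof.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:approx}}

\begin{IEEEproof}
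Fix a probability density $k$ such that $\hat k$ is smooth and compactly supported and $\int_{-1}^1k\ge\frac12$. To obtain one, let $\hat\psi$ be a nonzero real even smooth bump function. Then $\psi$ is real, and the transform of $\psi^2$ is a multiple of $\hat\psi*\hat\psi$. Take $k(x)$ proportional to $\psi(Lx)^2$, with $L$ large.

Put $k_\delta(x)=k(x/\delta)/\delta$. The function $\hat k_\delta/\hat\phi$ is smooth and compactly supported, so it is the Fourier transform of some $g_\delta\in L^1$. Thus $g_\delta*\phi=k_\delta$. With $M_\delta:=\|g_\delta\|_1$, we get
\begin{align}
\|k_\delta*\mu-k_\delta*u_A\|_1
&=\|g_\delta*(f_\mu-f_{\mathrm{unif},A})\|_1\notag\\
&\le M_\delta\,\|f_\mu-f_{\mathrm{unif},A}\|_1 .
\label{eq:filter}
\end{align}

Write $\mu=\sum_{n=1}^K p_n\delta_{x_n}$, where $\delta_{x_n}$ is the unit mass at $x_n$, and let $S=\bigcup_n[x_n-\delta,x_n+\delta]$. Then
\[
\int_S k_\delta*\mu\ \ge\ \sum_{n=1}^K p_n\int_{-\delta}^{\delta}k_\delta\ \ge\ \frac12 .
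\]
On the other hand, $S$ has measure at most $2\delta K$, and $k_\delta*u_A\le 1/(2A)$ everywhere. Hence
\[
\int_S k_\delta*u_A\ \le\ \frac{\delta K}{A}.
\]
The left side of~\eqref{eq:filter} is therefore at least $\frac12-\delta K/A$.
\end{IEEEproof}

\subsection{Two By-Products}

Neither remark is needed for Theorem~\ref{thm:main}.

\begin{remark}[A rate]
Let $\hat k$ be supported in $[-R,R]$, and let $\delta\le1$. The function $G(\omega)=\hat k(\delta\omega)e^{\omega^2/2}$ vanishes for $|\omega|>R/\delta$, and both $G$ and $G''$ are $O(\delta^{-2}e^{R^2/(2\delta^2)})$. So~\eqref{eq:decay} gives $M_\delta=O(\delta^{-3}e^{R^2/(2\delta^2)})$. For $\delta=2R/\sqrt{\log A}$ this is $O(A^{1/8}\log^{3/2}A)$, and~\eqref{eq:final} yields
\[
K_A\ge\frac{1-o(1)}{4R}\,A\sqrt{\log A}.
\]
\end{remark}

\begin{remark}[Other inputs and other noise]
Let $\phi$ be any bounded noise density with finite variance such that $\hat\phi$ has no real zeros. Consider finitely supported inputs on $[-A,A]$ whose mutual information is within $\eta_A$ of capacity, where $\eta_A\to0$. The bound~\eqref{eq:kl} becomes $\eta_A+(1+\mathbb E|Z|)/\sqrt A$, which still tends to zero. The proof of Theorem~\ref{thm:approx} still applies, because $\hat k_\delta/\hat\phi$ is $C^2$ with compact support. Hence these inputs also have super-linear support size.

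The condition on $\hat\phi$ cannot simply be dropped. Let $Z$ be uniform on $[-1,1]$ and let $A$ be an integer. The $A+1$ equiprobable points $-A,-A+2,\dots,A$ make the output uniform on $[-A-1,A+1]$, so they achieve capacity.
\end{remark}

\end{document}
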